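# Beyond Poisson subsampling: full-data accuracy from a probability sample of nearly logarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zou and Wang studied inverse-probability-weighted M-estimators computed from about $s$ of $n$ observations. For Poisson sampling and sampling with replacement, the distance to the full-data estimator has order $s^{-1/2}$, even with optimal probabilities. We keep their estimator and regularity assumptions, and construct a dependent one-pass sampling design for which the distance is $O_P(1/n)$ whenever $s/\log n\to\infty$. For smaller $s$ it attains every rate $e^{-o(s)}$ down to $1/n$. The design has exact, explicit inclusion probabilities. For every linear statistic, its variance is at most $1+\varepsilon$ times that of Poisson sampling. We prove a matching lower bound for designs with $o(s)$ distinct probabilities.

## 1. Setting and known results

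Let $Z_1,\dots,Z_n$ be i.i.d. copies of $Z$, and let $\Theta\subset\mathbb R^d$ with $d$ fixed. A sampling design selects a random subset of the observations, with indicators $\nu_i$ and inclusion probabilities $p_i$ given the data. The full-data and subsample estimators are

$$\hat\theta\in\arg\max_\Theta\sum_{i=1}^n m(Z_i,\theta),\qquad \tilde\theta\in\arg\max_\Theta\sum_{i=1}^n\frac{\nu_i}{p_i}\,m(Z_i,\theta).\tag{1}$$

We use Assumptions 1–4 of [1] in the following form. Convexity of $\Theta$ and interiority of the maximizer are implicit there.

**Assumption A.**

- $\Theta$ is compact and convex. Each $m(z,\cdot)$ is concave and twice differentiable, with gradient $g$ and Hessian $H$.
- $\mathbb E\,m(Z,\cdot)$ is finite and is maximized at an interior point $\theta_*$.
- $A=-\mathbb EH(Z,\theta_*)$ and $\Lambda=\mathbb E\,g(Z,\theta_*)g(Z,\theta_*)^\top$ are positive definite.
- $\mathbb E\|g(Z,\theta_*)\|^4<\infty$ and $\mathbb E\|H(Z,\theta_*)\|^2<\infty$.
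- $\|H(z,\theta)-H(z,\theta')\|\le\psi(z)\|\theta-\theta'\|$, where $\mathbb E\psi(Z)^2<\infty$.

Constants $C$ do not depend on $n$. Fix an envelope $a\ge1$ with $\mathbb Ea(Z)^2<\infty$ and

$$\sup_\theta\big(\|g(z,\theta)\|+\|H(z,\theta)\|\big)+\psi(z)\le Ca(z).$$

One can always take $a=1+\|g(\cdot,\theta^\circ)\|+\|H(\cdot,\theta^\circ)\|+\psi$ for an arbitrary $\theta^\circ\in\Theta$. This choice requires no knowledge of the law of $Z$. We write $a_i$, $g_i(\theta)$ and $H_i(\theta)$ for the values at $Z_i$.

**Optimal subsampling.** Wang, Zou and Wang [1] prove central limit theorems for $\sqrt s(\tilde\theta-\hat\theta)$, where $s$ is the expected subsample size. They show that Poisson sampling is asymptotically at least as good as sampling with replacement, and they find the optimal probabilities. For $s=o(n)$, the optimal error has exact order $s^{-1/2}$. Later results improve the variance at this rate, through stratification [2], better use of the pilot sample [3], or empirical likelihood weights [4].

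**Faster rates.** The cube method of Deville and Tillé [6, 7] estimates means of known bounded variables with error $O(1/s)$. Su and Wang [5] add a full-data gradient correction to a subsample estimator. They obtain error $O_P(s^{-1}+n^{-1/2})$ for $\theta_*$, and full-data efficiency when $s\gg\sqrt n$. This is the best rate we know of in the literature on subsampled M-estimation.

**Related results without probability samples.** For strictly concave objectives, Carathéodory's theorem gives $d+1$ freely weighted points that reproduce $\hat\theta$ [8]. That construction uses $\hat\theta$ itself, although this can be avoided for least squares [9]. Stochastic approximation gives efficient one-pass estimators [10, 11], but it produces no subsample.

## 2. Results

Let $q_1,\dots,q_n\in[0,1]$ be exchangeable *target probabilities* with $\mathbb Eq_i=s/n$. They may depend on the data. Examples are the uniform probabilities and the optimal Poisson probabilities of [1]. Let $\mathcal D$ be the σ-field generated by the data and the $q_i$.

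**Theorem 1.** Suppose Assumption A holds. Let $s=s_n\le n$ and integers $L=L_n$ satisfy $L\to\infty$ and $L=o(s)$. Fix $\varepsilon\in(0,1]$ and an order $k\in\{1,2\}$. For all large $n$, the design of Section 3 has the following properties.

**(a) Exact probabilities.** $\mathbb P(\nu_i=1\mid\mathcal D)=p_i$, where $p_i$ is the explicit function (2) of $i$, $q_i$ and $a_i$. Moreover, $\mathbb E\sum_i|p_i-q_i|=o(s)$.

**(b) Comparison with Poisson sampling.** For every data set and all $\mathcal D$-measurable numbers $f_i$,

$$\operatorname{Var}\Big(\sum_i\frac{\nu_if_i}{p_i}\,\Big|\,\mathcal D\Big)\le(1+\varepsilon)\sum_i\Big(\frac1{p_i}-1\Big)f_i^2 .$$

The sum on the right is the variance under Poisson sampling with the same $p_i$.

**(c) Accuracy.** For $k=2$,

$$\tilde\theta-\hat\theta=O_P\big(n^{-1}+2^{-L}\big).$$

For $k=1$, the error is $o_P(n^{-1/2})+O_P(2^{-L})$. If also $\max_i s/(nq_i)=O_P(1)$, which is Assumption 5 of [1], then it is $O_P\big((ns)^{-1/2}+2^{-L}\big)$.

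**(d) Resources.** The design reads the pairs $(Z_i,q_i)$ once and stores $O_P(s+\log^2n)$ observations at any time. It uses $O(n)$ steps, each of size depending only on $d$ and $\varepsilon$, and $O(\log(2n/s))$ fits to the stored observations.

**Corollary 2.** If $s/\log n\to\infty$, take $L=\lceil\log_2n\rceil$. Then $\tilde\theta-\hat\theta=O_P(1/n)$ for $k=2$. For either $k$,

$$\sqrt n(\tilde\theta-\theta_*)\rightsquigarrow N(0,A^{-1}\Lambda A^{-1}),$$

and the weighted sandwich estimator computed from the subsample alone is consistent for this covariance matrix.

The logarithmic threshold is sharp in the following class of designs.

**Theorem 3.** Let $Z\sim\mathrm{Bernoulli}(\theta_*)$, $m(z,\theta)=-(z-\theta)^2/2$ and $\Theta=[0,1]$. Consider any designs of expected size at most $s\to\infty$ whose inclusion probabilities lie in a deterministic set of $M=M_n$ positive numbers. No computational restriction is imposed. Let $1/n\le\delta_n\le1$. If $\tilde\theta-\hat\theta=O_P(\delta_n)$ for every $\theta_*\in(0,1)$, then

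$$\liminf_n\ \delta_n\binom{\lfloor2s\rfloor+2M}{2M}>0 .$$

Among designs with $M=o(s)$, the rate $\delta_n$ is attainable if and only if $\log(1/\delta_n)=o(s)$. In particular, the rate $1/n$ is attainable if and only if $s/\log n\to\infty$.

Taking $M=1$ shows that exactly uniform probabilities cannot give a rate better than $s^{-2}$ in this range. So the small change from $q_i$ to $p_i$ in Theorem 1 cannot be omitted in general.

**Ideas and credit.** We use three known tools: the martingale moves of the cube method [6], Bansal's sub-isotropic choice of moves [12], and linear calibration [13]. The cube method leaves a few observations undecided, and rounding them costs order $1/s$.

The main new device is a *ladder* of blocks whose weights decrease geometrically. Each block absorbs the rounding error of the preceding one through a linear, mean-zero adjustment. The inclusion probabilities therefore stay exact, while each rung halves the error. To cope with the unknown $\hat\theta$, we balance derivatives at a running estimate obtained from the stored observations.

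## 3. The design

### 3.1 Inclusion probabilities

Put

$$h=\sqrt s+L,\qquad K=\sqrt{s/h},\qquad \eta=\varepsilon/5 .$$

Then $K\to\infty$, $K\le s^{1/4}$ and $Kh=s/K$.

Let $N_0$ be the largest power of two not exceeding $n/h$, so that $N_0\to\infty$ and $N_0=o(n)$. Put $N_\ell=2^{-\ell}N_0$ and $L'=\min(L,\log_2N_0)$.

Split $\{1,\dots,n\}$ into consecutive blocks $I_0,I_1,\dots,I_{L'}$ with $|I_\ell|=N_\ell$ for $\ell\ge1$. The first block $I_0$ contains all but fewer than $N_0$ indices. Define

$$p_i=\begin{cases}\max\{q_i,\ \min(1,Ka_i/N_0)\},&i\in I_0,\\ \min(1,Ka_i/N_\ell),&i\in I_\ell,\ \ell\ge1.\end{cases}\tag{2}$$

For every $\ell\ge0$ and $i\in I_\ell$,

$$p_i\ge\frac{s}{Kn},\qquad\text{and}\qquad \frac{a_i}{p_i}\le\frac{N_\ell}K\quad\text{if }p_i<1.\tag{3}$$

### 3.2 Balanced thinning

Each observation carries a weight $w_i$, initially $1$, and is discarded when its weight reaches $0$. Given a cap $c_i\ge w_i$, call $i$ *fractional* if $0<w_i<c_i$. Throughout, choices are made by fixed measurable rules.

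The next lemma is a form of sub-isotropic rounding [12]. We include a proof.

**Lemma 4.** Let $B>D$ satisfy $B/(B-D)\le1+\eta$. Given $B$ fractional indices with vectors $x_i\in\mathbb R^D$, there is a random increment $\xi\in\mathbb R^B$ such that:

1. $\mathbb E\xi=0$ and $\sum_i\xi_ix_i=0$;
2. $0\le w_i+\xi_i\le c_i$ for all $i$, and at least one index ceases to be fractional;
3. $\mathbb E(\sum_i\xi_if_i)^2\le(1+\eta)\sum_if_i^2\,\mathbb E\xi_i^2$ for all $f\in\mathbb R^B$.

*Proof.* The space $W=\{u:\sum_iu_ix_i=0\}$ has dimension at least $B-D$. Let $Y\succ0$ be a $B\times B$ matrix with diagonal part $Y_0$. If $(u_l)$ is a $Y_0$-orthonormal basis of $W$, then

$$\sum_lu_l^\top Yu_l\le\operatorname{tr}(Y_0^{-1/2}YY_0^{-1/2})=B.$$

Hence some nonzero $u\in W$ satisfies $u^\top Yu\le(1+\eta)u^\top Y_0u$.

Let $\mathcal U$ be the set of positive semidefinite matrices of trace one with range in $W$. We have shown that

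$$\max_{U\in\mathcal U}\ \langle Y,(1+\eta)\operatorname{diag}U-U\rangle\ge0 .$$

By continuity, this holds for all $Y\succeq0$ of trace one. The minimax theorem then gives $U\in\mathcal U$ with $U\preceq(1+\eta)\operatorname{diag}U$.

Write $U=\sum_lz_lz_l^\top$ with nonzero $z_l\in W$. Let $\alpha_l,\beta_l>0$ be maximal such that $w+\alpha_lz_l$ and $w-\beta_lz_l$ lie in $\prod_i[0,c_i]$. Choose $l$ with probability proportional to $1/(\alpha_l\beta_l)$. Set $\xi=\alpha_lz_l$ with probability $\beta_l/(\alpha_l+\beta_l)$, and $\xi=-\beta_lz_l$ otherwise. Properties 1 and 2 are immediate. Property 3 holds because $\mathbb E\xi\xi^\top$ is a multiple of $U$. ∎

To *thin a set with caps $c_i$, balancing $x_i$*, feed in its positive-weight indices in order. Whenever $B$ of the indices fed in are fractional, apply Lemma 4, with $B$ the least admissible value. This preserves $\sum_iw_ix_i$ and leaves fewer than $B$ fractional indices.

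To *round* an index $i$, independently set its weight to $1/p_i$ with probability $w_ip_i$, and to $0$ otherwise.

### 3.3 The algorithm

Let $v_i(\theta)=g_i(\theta)$ if $k=1$, and $v_i(\theta)=(g_i(\theta),\operatorname{vec}H_i(\theta))$ if $k=2$. Let $\Pi$ be the orthogonal projection onto the Hessian coordinates, so that $\Pi=0$ if $k=1$. Put

$$S=\max(s,\log^2n),\quad J=\lceil\log_2(2n/S)\rceil,\quad t_j=\lceil2^{j-J}n\rceil,\quad \rho=\sqrt n/N_0 .$$

Set $\gamma_j=2^{j-J}s/S$ for $j<J$, and $\gamma_J=1$. For large $n$ we have $J\ge1$, $S/4<t_0\le S$ and $t_{J-1}\le|I_0|$.

Write $w^j$ for the weights after stage $j$. Let $\theta_j$ maximize

$$F_j(\theta)=\sum_{i\le t_j}w_i^j\,m(Z_i,\theta).$$

**Stage $0$.** Read the first $t_0$ observations and leave their weights at $1$.

**Stage $j=1,\dots,J$.** Thin $\{i\in I_0:i\le t_j\}$ with caps $\max(1,\gamma_j/p_i)$, balancing $(v_i(\theta_{j-1}),\,p_i,\,a_i^2)$. These caps are nondecreasing in $j$ and equal $1/p_i$ at $j=J$.

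**The ladder** completes stage $J$. Write $v_i=v_i(\theta_{J-1})$. For $\ell=1,\dots,L'$, let $O_\ell$ be the set of fractional indices left in $I_{\ell-1}$, and do the following.

1. *Compress.* Read $I_\ell$. While reading, thin $E_\ell=\{i\in I_\ell:p_i\le\frac12\}$ with caps $1/(2p_i)$, balancing $(v_i,\ v_iv_i^\top/a_i,\ p_i)$. Put
$$G=\frac1{N_\ell}\sum_{i\in E_\ell}\frac{w_iv_iv_i^\top}{a_i}+\rho^2\Pi=\frac1{N_\ell}\sum_{i\in E_\ell}\frac{v_iv_i^\top}{a_i}+\rho^2\Pi .$$

2. *Test.* For each possible outcome of rounding $O_\ell$, with increments $\xi_i$, define
$$r=\sum_{i\in O_\ell}\xi_iv_i,\qquad y=G^{-1}r/N_\ell,\qquad\tau_i=v_i^\top y/a_i .$$
The test passes if $G$ is invertible and, for **every** outcome,
$$y^\top Gy\le1\quad\text{and}\quad \tau_i^2\Big(1+\sum_{u\in E_\ell}p_u\Big)\le\eta^2\ \text{ for all } i\in E_\ell\text{ with }w_i>0 .$$

3. *Transfer.* Round $O_\ell$. If the test passed, also replace $w_i$ by $w_i(1-\tau_i)$ for $i\in E_\ell$, using the realized outcome.

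4. *Thin.* Thin $I_\ell$ with caps $1/p_i$, balancing $v_i$.

Finally, round the fractional indices left in $I_{L'}$.

When the test passes, $|\tau_i|\le1$, so the transfer keeps the weights in $[0,1/p_i]$. At the end, every weight is $0$ or $1/p_i$. Define $\nu_i=p_iw_i^J$. Then $\theta_J$ is exactly the estimator $\tilde\theta$ in (1).

## 4. Proof of Theorem 1(a), (b) and (d)

Let $\mathcal F_j$ be generated by $\mathcal D$ and the random choices through stage $j$. Thus $\mathcal F_0=\mathcal D$.

**Proof of (a).** Thinning moves and roundings have conditional mean zero. The test is decided before the rounding, and $\tau_i$ is linear in the rounding increments, so transfers also have conditional mean zero. The number of steps is deterministically bounded. Hence the weights form a martingale given $\mathcal D$, and $\mathbb E(\nu_i\mid\mathcal D)=p_i$. By (2),

$$\mathbb E\sum_i|p_i-q_i|\le(Kn/N_0+KL)\,\mathbb Ea+N_0s/n\le Cs/K+s/h=o(s).\qquad∎$$

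**Lemma 5.** Let $0\le u<j\le J$ and $\Delta_i=w_i^j-w_i^u$. For $\mathcal F_u$-measurable numbers $f_i$,

$$\mathbb E\Big[\Big(\sum_i\Delta_if_i\Big)^2\,\Big|\,\mathcal F_u\Big]\le(1+\varepsilon)\sum_if_i^2\,\mathbb E[\Delta_i^2\mid\mathcal F_u].$$

*Proof.* Martingale increments are orthogonal, so both expectations are sums over the individual steps. Thinning moves satisfy the inequality with factor $1+\eta$, and independent roundings satisfy it with factor $1$.

In a transfer whose test passed, the increment of $\sum_iw_if_i$ is $X+Y$, where

$$X=\sum_{O_\ell}\xi_if_i,\qquad Y=-\sum_{E_\ell}w_i\tau_if_i.$$

We use $(X+Y)^2\le(1+\eta)X^2+(1+1/\eta)Y^2$. The term $X$ comes from independent rounding. Since $\sum_{E_\ell}w_ip_i=\sum_{E_\ell}p_i$, Cauchy–Schwarz and the test give

$$Y^2\le\Big(\sum_{E_\ell}w_ip_i\tau_i^2\Big)\Big(\sum_{E_\ell}\frac{w_if_i^2}{p_i}\Big)\le\eta^2\sum_{E_\ell}\frac{w_if_i^2}{p_i}.$$

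Transfers occur only if $j=J$. For $i\in E_\ell$ we have $w_i^u=1$. Therefore $\mathbb E[w_i\mid\mathcal F_u]=1$ just before the transfer, and

$$1/p_i\le2(1/p_i-1)=2\,\mathbb E[\Delta_i^2\mid\mathcal F_u].$$

The sets $E_\ell$ are disjoint. Summing over all steps gives the factor $(1+\eta)(1+2\eta)\le1+\varepsilon$. ∎

Part (b) is the case $u=0$, $j=J$.

**Proof of (d).** Averages of an exchangeable sequence form a reverse martingale. Doob's inequality, applied to $(q_i)$ and $(a_i)$, gives

$$\bar p:=\max_{t\le|I_0|}\frac1t\sum_{i\le t}p_i=O_P(s/n+K/N_0)=O_P(s/n).$$

In stage $j$, an index of $I_0$ at its cap has $w_ip_i\ge\gamma_j$. Since $\sum_iw_ip_i$ is preserved, there are at most $t_j\bar p/\gamma_j\le2nS\bar p/s$ such indices. This is $O_P(S)$, uniformly in $j$. The other stored indices of $I_0$ are boundedly many fractional ones and those retained from the previous stage.

By the same argument, block $I_\ell$ with $\ell\ge1$ stores at most $C+2\sum_{I_\ell}p_i$ indices. These counts sum to $O_P(KL)=o_P(s)$.

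Each thinning move makes an index non-fractional, so there are at most $\sum_jt_j+2N_0=O(n)$ moves. The tests and transfers cost $O(N_0)$ in total, and there are $J+1$ fits. ∎

**A cheaper implementation.** Lemma 4 requires a semidefinite program of bounded size. This can be avoided if the factor $1+\varepsilon$ in (b) is relaxed to a constant depending on $d$. We use the grouping device of [14, 9].

Take $B=2(D+1)^3$. When $B$ indices are fractional, split them into $2(D+1)$ equal groups and compute the group sums $\sum w_ix_i$. Find a linear dependence among the sums of $D+1$ surviving groups. Make the mean-zero two-point move that rescales these groups along the dependence until a boundary is hit. Such a move deletes a group or brings an index to its cap. Repeat until a cap is reached or at least $D+1$ groups have been deleted.

This round costs $O(D^4)$, and it either caps an index or discards at least $(D+1)^3$ indices. Property 3 of Lemma 4 holds with factor $B$, by Cauchy–Schwarz. Parts (a), (c) and (d) are unaffected, since they need only a constant factor in Lemma 5.

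For $s=o(n)$, there are $O_P(SJ)=o_P(n)$ cap events and $o(n)$ ladder indices. Apart from evaluating $q_i,a_i,v_i$ and computing the fits, the cost is then $O(nd^k)+o_P(n)$ arithmetic operations. For $k=1$ and $k=2$, these are the orders needed to compute the L-optimal and A-optimal probabilities of [1].

## 5. Proof of Theorem 1(c) and Corollary 2

Assumption A gives $\mathbb Eg(Z,\theta_*)=0$ and

$$\begin{aligned}\|g_i(\theta)-g_i(\theta')\|+\|H_i(\theta)-H_i(\theta')\|&\le Ca_i\|\theta-\theta'\|,\\ \|g_i(\theta)-g_i(\theta')-H_i(\theta')(\theta-\theta')\|&\le Ca_i\|\theta-\theta'\|^2.\end{aligned}\tag{4}$$

Let $\lambda$ be the least eigenvalue of $A$, and let $C_1=2\mathbb Ea^2$. Let $\mathcal G\in\mathcal D$ be the event that $\sum_{i\notin I_0}a_i^2\le C_1N_0$ and that, for all $t_0\le t\le n$,

$$\sum_{i\le t}a_i^2\le C_1t,\qquad\Big\|\frac1t\sum_{i\le t}H_i(\theta_*)+A\Big\|\le\frac\lambda4 .$$

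The law of large numbers gives $\mathbb P(\mathcal G)\to1$.

### Step 1. The variance of one stage

For a deterministic $\sigma\in[s/K,s]$, let $\mathcal Q=\{\min_{I_0}p_i\ge\sigma/n\}$. By (3), $\mathcal Q$ always holds when $\sigma=s/K$. We use that value except in Step 5.

Put $\kappa_j=s/(\sigma S)$ for $j<J$, and $\kappa_J=1/\sigma$. Since $J\le C\sqrt S$ and $K\le S^{1/4}$,

$$\kappa_j\le1/\sigma,\qquad\sum_{j=1}^J\kappa_j\le JK/S+K/s\to0.\tag{5}$$

We claim that on $\mathcal G\cap\mathcal Q$, for $\mathcal F_{j-1}$-measurable vectors with $\|f_i\|\le a_i$,

$$\mathbb E\Big[\Big\|\sum_i(w_i^j-w_i^{j-1})f_i\Big\|^2\,\Big|\,\mathcal F_{j-1}\Big]\le C\kappa_jt_j^2.\tag{6}$$

Indeed, if $c_i$ is the cap at the end of stage $j$, then

$$\mathbb E[(w_i^j-w_i^{j-1})^2\mid\mathcal F_{j-1}]\le c_iw_i^{j-1}.$$

On $I_0$ we have $c_i\le4\kappa_jt_j$, because $\gamma_j/p_i\le\kappa_jt_j$ and $t_j>S/4$. Balancing gives

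$$\sum_{i\le t_j}w_i^{j-1}a_i^2=\sum_{i\le t_j}a_i^2\le C_1t_j.$$

For $j=J$, the ladder indices have $c_i\le N_0$. They contribute at most $C_1N_0^2\le C_1n^2/s\le C_1\kappa_Jn^2$. Lemma 5, applied to each coordinate, proves (6).

### Step 2. Curvature at every stage

Take $f_i=H_i(\theta_*)$ or $f_i=a_i$. By orthogonality, (5), (6) and the geometric growth of $t_j$,

$$\mathbb E\Big[1_{\mathcal G}\sum_{j=1}^Jt_j^{-2}\Big\|\sum_i(w_i^j-1)f_i\Big\|^2\Big]\le C\sum_jt_j^{-2}\sum_{u\le j}\kappa_ut_u^2\le C\sum_u\kappa_u\to0 .$$

So, with probability tending to one, the following hold for all $0\le j\le J$:

$$\|t_j^{-1}\nabla^2F_j(\theta_*)+A\|\le\lambda/2,\qquad \sum_{i\le t_j}w_i^ja_i\le(C_1+1)t_j.$$

By (4), there is then a constant $r_0>0$ such that the ball of radius $2r_0$ about $\theta_*$ lies in $\Theta$, and $\nabla^2F_j\preceq-(\lambda t_j/4)I$ on that ball. Consequently,

$$\|\theta-\theta_*\|\le r_0,\quad\|\nabla F_j(\theta)\|<\frac{\lambda r_0t_j}8\quad\Longrightarrow\quad\|\theta_j-\theta\|\le\frac{8\|\nabla F_j(\theta)\|}{\lambda t_j}.\tag{7}$$

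To see this, note that for $\|u\|\le r_0$,

$$F_j(\theta+u)-F_j(\theta)\le\|\nabla F_j(\theta)\|\,\|u\|-\lambda t_j\|u\|^2/8.$$

The right side is negative when $\|u\|$ exceeds the bound in (7). Concavity then gives $F_j(\theta+u)<F_j(\theta)$ for $\|u\|>r_0$ as well.

On $\mathcal G$, the same implication holds for the full-data objective.

### Step 3. The running estimates

Let $b_j=1+t_j^{-1/2}\|\sum_{i\le t_j}g_i(\theta_*)\|$. The fourth moment assumption gives $\mathbb Eb_j^4\le C$. The strong law gives $\max_jb_j/\sqrt{t_j}=o_P(1)$. Define

$$\mathcal A_j=\mathcal G\cap\Big\{\|\theta_j-\theta_*\|\le\frac{8b_j}{\lambda\sqrt{t_j}}\Big\}\in\mathcal F_j,\qquad\hat{\mathcal A}=\Big\{\|\hat\theta-\theta_*\|\le\frac{8b_J}{\lambda\sqrt n}\Big\}\in\mathcal D .$$

By (7) for the full data, with probability tending to one $\hat{\mathcal A}$ holds, $\hat\theta$ is interior, and $\sum_ig_i(\hat\theta)=0$.

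We claim that

$$\mathbb P(\mathcal A_0\cap\dots\cap\mathcal A_{J-1})\to1.\tag{8}$$

Put $X_j(\theta)=\sum_i(w_i^j-w_i^{j-1})g_i(\theta)$. For $1\le j<J$, stage $j$ balances $v_i(\theta_{j-1})$ exactly. So in $X_j(\theta)$ we may subtract from each $g_i(\theta)$ its Taylor polynomial of degree $k-1$ at $\theta_{j-1}$. By (4) and (6), for $\mathcal D$-measurable $\theta$ and on $\mathcal G\cap\mathcal Q$,

$$\mathbb E[\|X_j(\theta)\|^2\mid\mathcal F_{j-1}]\le C\kappa_jt_j^2\|\theta-\theta_{j-1}\|^{2k}.\tag{9}$$

Since $\Theta$ is bounded, (9) also holds with exponent $2$.

The martingale $V_j=\sum_{u=1}^jX_u(\theta_*)1_{\mathcal A_{u-1}}$ therefore satisfies $\mathbb E\|V_j\|^2\le C\sum_{u\le j}\kappa_ut_u$ for $j<J$. Hence

$$\sum_{j<J}\mathbb P(\|V_j\|>\sqrt{t_j})\le C\sum_u\kappa_u\to0 .$$

Work on the event that $\mathcal G$ and (7) hold, that $\|V_j\|\le\sqrt{t_j}$ for all $j<J$, and that $\max_jb_j/\sqrt{t_j}<\lambda r_0/8$. If $\mathcal A_u$ holds for all $u<j$, then

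$$\|\nabla F_j(\theta_*)\|=\Big\|\sum_{i\le t_j}g_i(\theta_*)+V_j\Big\|\le b_j\sqrt{t_j},$$

and (7) gives $\mathcal A_j$. Induction from $j=0$ proves (8). In particular,

$$e:=\|\theta_{J-1}-\theta_*\|=O_P(n^{-1/2}),\qquad\|\theta_{J-1}-\hat\theta\|=O_P(n^{-1/2}).\tag{10}$$

### Step 4. The ladder removes the rounding error

**Lemma 6.** Let $\Gamma=\sum_i(w_i^J-w_i^{J-1})v_i$, where $v_i=v_i(\theta_{J-1})$. With probability tending to one,

$$\|(I-\Pi)\Gamma\|\le CN_{L'},\qquad\|\Pi\Gamma\|\le CN_{L'}+\sqrt n .$$

*Proof.* The entries of $g$ and $H$ may satisfy linear relations at $\theta_*$ that fail at $\theta_{J-1}$. The term $\rho^2\Pi$ in $G$ is there to handle this.

Let $v_i^*=v_i(\theta_*)$. Let $R$ be the orthogonal projection onto the range of $\mathbb Ev_1^*v_1^{*\top}$, so that $Rv_i^*=v_i^*$ almost surely. If $Ry=0$ and $\Pi y=0$, then the gradient part of $y$ is almost surely orthogonal to $g(Z,\theta_*)$. Since $\Lambda\succ0$, this forces $y=0$. Equivalence of norms gives

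$$\|y\|\le C(\|Ry\|+\|\Pi y\|)\quad\text{for all }y.\tag{11}$$

By dominated convergence, there are constants $T\ge1$ and $c>0$ with

$$\mathbb E\big[v_1^*v_1^{*\top}a_1^{-1}1\{a_1\le T\}\big]\succeq2c^2R.$$

Call a level $\ell\ge1$ *large* if $N_\ell\ge2TK$. By Chebyshev's inequality, the bounds

$$\frac1{N_\ell}\sum_{I_\ell}a_i\le2\mathbb Ea,\qquad\frac1{N_\ell}\sum_{I_\ell}\frac{v_i^*v_i^{*\top}}{a_i}1\{a_i\le T\}\succeq c^2R\tag{12}$$

fail with probability at most $C/N_\ell$. The sum of these probabilities over large levels is $O(1/K)\to0$. Also $\rho\sqrt n\ge h\to\infty$. By (10), we may therefore assume that (12) holds at every large level, that $e\le\rho$, and that $e$ is smaller than any fixed constant.

*The test passes at every large level.* At such a level, each $i\in I_\ell$ with $a_i\le T$ belongs to $E_\ell$. Write $\|y\|_G^2=y^\top Gy$. From (12), the bound $\|v_i-v_i^*\|\le Cea_i$ and Minkowski's inequality,

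$$\|y\|_G\ge c\|Ry\|-Ce\|y\|\quad\text{for all }y.$$

From (11) and $e\|\Pi y\|\le\rho\|\Pi y\|\le\|y\|_G$,

$$e\|y\|\le Ce\|Ry\|+C\|y\|_G .$$

As $e$ is small, these two inequalities give $\|Ry\|+e\|y\|\le C\|y\|_G$. In particular, $\|y\|_G=0$ implies $Ry=\Pi y=0$, so $G$ is invertible. Moreover, for all $i\le n$ and all $y$,

$$|v_i^\top y|\le Ca_i(\|Ry\|+e\|y\|)\le Ca_i\|y\|_G.\tag{13}$$

Indices with $p_i=1$ are never fractional. So (3) gives $a_i/p_i\le2N_\ell/K$ on $O_\ell$, and $|O_\ell|\le C$. For any rounding outcome, $|\xi_i|\le1/p_i$. Thus $y=G^{-1}r/N_\ell$ satisfies

$$\|y\|_G^2=\frac{r^\top y}{N_\ell}\le\frac{C\|y\|_G}{N_\ell}\sum_{O_\ell}\frac{a_i}{p_i}\le\frac CK\|y\|_G .$$

Hence $\|y\|_G\le C/K$, and (13) gives $|\tau_i|\le C/K$. By (12), $\sum_{E_\ell}p_i\le CK$. Since $K\to\infty$, the test passes for large $n$.

*Contributions to $\Gamma$.* Thinning moves contribute nothing. The remaining steps are of three kinds.

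- A transfer whose test passed contributes
$$r-\sum_{E_\ell}w_i\tau_iv_i=r-N_\ell(G-\rho^2\Pi)y=N_\ell\rho^2\Pi y .$$
This vector lies in the Hessian coordinates and has norm at most $N_\ell\rho\|y\|_G\le N_\ell\rho$. These norms sum to at most $N_0\rho=\sqrt n$.

- A transfer whose test failed contributes $r$, and $\|r\|\le CN_\ell/K$ by (3). This happens only when $N_\ell<2TK$. The $N_\ell$ are geometric, so the total is at most $C$.

- The final rounding contributes at most $CN_{L'}/K$.

Since $N_{L'}\ge1$, the lemma follows. ∎

### Step 5. Conclusion

With probability tending to one, $\nabla F_J(\hat\theta)=\sum_{j=1}^JX_j(\hat\theta)$. Put

$$\omega^2=\sum_{j=1}^J\kappa_jt_j^{2-k}.$$

On $\mathcal A_{j-1}\cap\hat{\mathcal A}$ we have $\|\hat\theta-\theta_{j-1}\|\le C(b_{j-1}+b_J)/\sqrt{t_j}$. By (9) and orthogonality,

$$\mathbb E\Big\|\sum_{j<J}X_j(\hat\theta)\,1_{\mathcal A_{j-1}\cap\hat{\mathcal A}\cap\mathcal Q}\Big\|^2\le C\omega^2 .$$

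In view of (8), $\sum_{j<J}X_j(\hat\theta)=O_P(\omega)$ on $\mathcal Q$.

In $X_J(\hat\theta)$, split each $g_i(\hat\theta)$ into its Taylor polynomial of degree $k-1$ at $\theta_{J-1}$ and a remainder. By Lemma 6 and (10), the polynomials contribute $O_P(N_{L'})$. The remainders are $\mathcal F_{J-1}$-measurable. By (4), (6) and (10), they contribute $O_P(\sqrt{\kappa_J}\,n^{1-k/2})=O_P(\omega)$ on $\mathcal Q$.

Since $N_{L'}\le1+n2^{-L}$, we obtain on $\mathcal Q$

$$\|\nabla F_J(\hat\theta)\|=O_P(\omega+1+n2^{-L}).$$

By (5), $\omega\to0$ if $k=2$, and $\omega^2\le Cn/\sigma$ if $k=1$. In both cases the gradient is $o_P(n)$. So (7) applies with $\theta=\hat\theta$ and gives

$$\|\tilde\theta-\hat\theta\|=O_P\big((\omega+1)/n+2^{-L}\big)\quad\text{on }\mathcal Q.$$

Taking $\sigma=s/K\to\infty$ proves the first two assertions of (c).

For the last assertion, take $\sigma=\alpha s$ with a fixed $\alpha\in(0,1]$. The error on $\mathcal Q$ is then $O_P((ns)^{-1/2}+2^{-L})$. The extra assumption makes $\liminf_n\mathbb P(\mathcal Q)$ tend to one as $\alpha\downarrow0$. This completes the proof of Theorem 1. ∎

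### Proof of Corollary 2

Part (c) gives the stated rate for $k=2$, and $\sqrt n(\tilde\theta-\hat\theta)=o_P(1)$ for either $k$. The limit law then follows from the classical one for $\hat\theta$, namely $\sqrt n(\hat\theta-\theta_*)\rightsquigarrow N(0,A^{-1}\Lambda A^{-1})$ [15, Chapter 5].

By (b) and (3), $n^{-1}\sum_iw_i^Jf(Z_i)\to\mathbb Ef(Z)$ in probability whenever $\mathbb Ef(Z)^2<\infty$. Apply this to the entries of $H$ and $gg^\top$ at $\theta_*$. Replacing $\theta_*$ by $\tilde\theta$ changes these weighted averages by at most

$$C\|\tilde\theta-\theta_*\|\,n^{-1}\sum_iw_i^Ja_i^2=o_P(1).$$

So the subsample consistently estimates $A$ and $\Lambda$. ∎

## 6. Proof of Theorem 3

The estimator (1) is determined by $2M$ counts: the numbers of selected zeros and ones at each of the $M$ probabilities. We use a fixed convention for the empty sample.

By Markov's inequality, the sample size is at most $2s$ with probability at least $1/2$. On that event, $\tilde\theta$ lies in a deterministic set with at most

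$$V=\binom{\lfloor2s\rfloor+2M}{2M}$$

elements.

Suppose that $\delta_nV\to0$ along a subsequence. Put $x_n=\sqrt{\delta_n/V}$, so that $x_n/\delta_n\to\infty$ and $x_nV\to0$. Draw $\theta_*$ uniformly from $(0,1)$. Then $\hat\theta$ is uniform on $\{0,1/n,\dots,1\}$. Since $nx_n\ge1$ for large $n$,

$$\mathbb P(|\tilde\theta-\hat\theta|\le x_n)\le\frac12+V\,\frac{2nx_n+1}{n+1}\le\frac12+3Vx_n\to\frac12 .$$

But the assumed rate and dominated convergence over $\theta_*$ make the left side tend to one. This contradiction proves the first assertion.

If $M=o(s)$, then $\log V\le2M\{1+\log(1+s/M)\}=o(s)$. Hence $\log(1/\delta_n)=o(s)$ is necessary.

Conversely, suppose that $\log(1/\delta_n)=o(s)$. Apply Theorem 1 with budget $s/2$, uniform $q_i$, $a\equiv1$, $k=2$ and $L=\lceil\log_2(1/\delta_n)+\sqrt s\rceil$. The resulting design uses at most $L+1=o(s)$ deterministic probabilities. Its expected size is at most $s$ for large $n$, and its error is $O_P(\delta_n)$. ∎

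## 7. Scope

As in [1], the dimension is fixed, the data are i.i.d., and each observation can be inspected in full before selection. Unlike Poisson sampling, the design may store an observation and discard it later. The accuracy statements are asymptotic, and we have not optimized their constants. Theorem 3 does not exclude smaller samples for designs with many distinct probabilities, and we do not claim that $1/n$ is a barrier.

## References

1. J. Wang, J. Zou and H. Wang. Sampling with replacement vs Poisson sampling: a comparative study in optimal subsampling. arXiv:2205.08588, 2022.
2. D. Wang, H. Wang and Q. Hu. Maximum-variance-reduction stratification for improved subsampling. arXiv:2601.18075, 2026.
3. L. Wang and N. M. Xi. Optimal subsampling beyond first order: pooling with a self-sizing pilot. arXiv:2612.11341, 2026.
4. Y. Fan, Y. Liu, Y. Liu and J. Qin. Nearly optimal capture-recapture sampling and empirical likelihood weighting estimation for M-estimation with big data. arXiv:2209.04569, 2022.
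5. M. Su and R. Wang. Subsampled one-step estimation for fast statistical inference. arXiv:2407.13446, 2024.
6. J.-C. Deville and Y. Tillé. Efficient balanced sampling: the cube method. *Biometrika* 91 (2004), 893–912.
7. G. Chauvet and Y. Tillé. A fast algorithm for balanced sampling. *Computational Statistics* 21 (2006), 53–62.
8. S. Hanneke, S. Moran, A. Shlimovich and A. Yehudayoff. Data selection for ERMs. COLT 2025; arXiv:2504.14572.
9. A. Maalouf, I. Jubran and D. Feldman. Fast and accurate least-mean-squares solvers. NeurIPS 2019.
10. B. T. Polyak and A. B. Juditsky. Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* 30 (1992), 838–855.
11. R. Frostig, R. Ge, S. M. Kakade and A. Sidford. Competing with the empirical risk minimizer in a single pass. arXiv:1412.6606, 2014.
12. N. Bansal. On a generalization of iterated and randomized rounding. STOC 2019.
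13. J.-C. Deville and C.-E. Särndal. Calibration estimators in survey sampling. *J. Amer. Statist. Assoc.* 87 (1992), 376–382.
14. C. Litterer and T. Lyons. High order recombination and an application to cubature on Wiener space. *Ann. Appl. Probab.* 22 (2012), 1301–1327.
15. A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.
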